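\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cB}{\mathcal B^{\otimes}}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\dd}{\mathrm d}
\newcommand{\bck}[1]{\langle #1\rangle}
\DeclareMathOperator{\atanh}{artanh}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the limit laws for the Ising free energy on Erd\H os--R\'enyi graphs}
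\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coja-Oghlan, Kaaser, Rolvien, Zakharov and Zampetakis recently found the limiting distribution of the free energy of the Ising ferromagnet on the sparse random graph $\GG(n,m)$.
We give a short proof of all three of their limit theorems, in which Griffiths' inequalities are the only result quoted about the Ising model.
One argument yields the central limit theorem both with an external field and at low temperature without one.
In the latter case it also removes the countable set of exceptional temperatures from the original statement.
The high temperature limit is read off from the expansion into even subgraphs.
\hfill[MSc: 05C80, 60F05, 82B20, 82B44]
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A sparse random graph is one of the simplest environments in which to ask how disorder affects a ferromagnet.
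Let $\GG=\GG(n,m)$ be a uniformly random graph with $n$ vertices and $m$ edges, where $2m/n\to d>0$.
The Ising partition function of a graph $G=(V,E)$ at inverse temperature $\beta>0$ and external field $B\geq0$ is
\[
Z_G=\sum_{\sigma\in\{\pm1\}^V}\exp\Big(\beta\sum_{vw\in E}\sigma_v\sigma_w+B\sum_{v\in V}\sigma_v\Big).
\]
Dembo and Montanari~\cite{DM} computed the limit of $n^{-1}\log Z_\GG$.
Coja-Oghlan, Kaaser, Rolvien, Zakharov and Zampetakis~\cite{CKRZZ} went on to determine the fluctuations of $\log Z_\GG$.
These are Gaussian of order $\sqrt n$ in a positive field or at low temperature, and bounded at high temperature in zero field.

The hardest case is low temperature with $B=0$.
There the proof in~\cite{CKRZZ} decomposes the Boltzmann distribution into two pure states, by means of the pinning lemma, the cut metric and results of Lyons, Dembo--Montanari and Basak--Dembo.
It excludes a countable set of values of $\beta$.
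The high temperature case is treated separately, by a second moment calculation and small subgraph conditioning.

In this paper we show that none of this machinery is needed.
The effect of adding an edge $uv$ depends only on the correlation of $\sigma_u$ and $\sigma_v$, and we compute this correlation directly from two monotone comparisons.

\subsection{Results}
Throughout we write $\theta=\tanh\beta$.

\subsubsection{The Gaussian regime}
For $k\geq0$ and $y_1,\ldots,y_k\in[-1,1]$ the Belief Propagation update is
\begin{equation}\label{eqPhi}
\Phi(y_1,\ldots,y_k)=\frac{\sum_{s=\pm1}s\,\mathrm e^{sB}\prod_{i}(1+s\theta y_i)}{\sum_{s=\pm1}\mathrm e^{sB}\prod_{i}(1+s\theta y_i)}
=\tanh\Big(B+\sum_{i=1}^k\atanh(\theta y_i)\Big).
\end{equation}
Following~\cite{CKRZZ}, for $t\in[0,1]$ we define an operator $\BP_t^\otimes$ on probability measures $\pi$ on $[-1,1]^2$.
Take pairs $(\mu^{(j)}_{i,1},\mu^{(j)}_{i,2})$ with law $\pi$, for $i\geq1$ and $j=0,1,2$, as well as $N_0\sim\Po(dt)$ and $N_1,N_2\sim\Po(d(1-t))$, all independent.
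Then $\BP_t^\otimes(\pi)$ is the law of
\[
\Big(\Phi\big(\mu^{(0)}_{1,h},\ldots,\mu^{(0)}_{N_0,h},\,\mu^{(h)}_{1,h},\ldots,\mu^{(h)}_{N_h,h}\big)\Big)_{h=1,2}.
\]
We also put
\[
\cB(\pi)=\ex\prod_{h=1}^2\log\big(1+\theta\mu^{(0)}_{1,h}\mu^{(0)}_{2,h}\big),\qquad
\pi_t^{(\ell)}=(\BP_t^\otimes)^\ell(\delta_{(1,1)}).
\]

\begin{theorem}\label{thm_clt}
Let $d,\beta>0$ and $B\geq0$, and assume that
\begin{equation}\label{eqA}
B>0\qquad\text{or}\qquad d\theta>1.
\end{equation}
Then the weak limit $\pi_t^\otimes=\lim_{\ell\to\infty}\pi_t^{(\ell)}$ exists for every $t\in[0,1]$, and
\[
\frac{\log Z_\GG-\ex\log Z_\GG}{\sqrt m}\to\mathcal N(0,\Sigma^2)\quad\text{in distribution, where}\quad
\Sigma^2=\int_0^1\cB(\pi_t^\otimes)\,\dd t-\cB(\pi_0^\otimes)>0.
\]
\end{theorem}

For $B>0$ this is \cite[Theorem~1.1]{CKRZZ}.
For $B=0$ it is \cite[Theorem~1.3]{CKRZZ}, extended to every $\beta>\atanh(1/d)$.

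\subsubsection{The high temperature regime}
The condition in the next theorem says that $d\leq1$ or $\beta<\atanh(1/d)$.

\begin{theorem}\label{thm_high}
Let $B=0$ and $d\theta<1$, and let $Y_\ell\sim\Po(d^\ell/(2\ell))$, $\ell\geq3$, be independent. Then
\[
\log Z_\GG-n\log2-m\log\cosh\beta\to\sum_{\ell\geq3}Y_\ell\log(1+\theta^\ell)\qquad\text{in distribution}.
\]
\end{theorem}

This is \cite[Theorem~1.2]{CKRZZ}.
To obtain the form stated there, add and subtract the series
\[
\sum_{\ell\geq3}\frac{(d\theta)^\ell}{2\ell}=-\frac12\log(1-d\theta)-\frac{d\theta}2-\frac{d^2\theta^2}4.
\]

\subsection{Notation}
Unless another variable is indicated, limits refer to $n\to\infty$ along an arbitrary sequence $m=m(n)$ with $2m/n\to d$.
We write `w.h.p.' for `with probability $1-o(1)$'.
The definition of $Z_G$ applies to multigraphs too, and $\bck{\,\cdot\,}_G$ denotes the average under the associated Boltzmann distribution.
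Let $\HH(n,m)$ be the multigraph on $[n]$ with edges $e_1,\ldots,e_m$ whose $2m$ endpoints are independent and uniform.

For $\ell\geq1$ the neighbourhood $\nabla^\ell(G,v)$ consists of the root $v$ and all edges that have an endpoint at distance less than $\ell$ from $v$.
For a rooted tree $T$ we write $\partial^\ell T$ for the set of vertices at depth $\ell$, and $T_w$ for the subtree formed by $w$ and its descendants.
We let $\TT,\TT'$ be independent Galton--Watson trees with $\Po(d)$ offspring.
A \emph{$p$-random subset} of a set contains each element independently with probability $p$.

\section{Overview}\label{sec_over}

We reduce Theorem~\ref{thm_clt} to four propositions, which are proved in Section~\ref{sec_clt}.
The proof of Theorem~\ref{thm_high} in Section~\ref{sec_high} is independent of them.
\emph{In this section and in Section~\ref{sec_clt} we assume~\eqref{eqA}.}

Because $\exp(\beta\sigma_u\sigma_v)=(1+\theta\sigma_u\sigma_v)\cosh\beta$, adding an edge $uv$ to a multigraph $G$ has the effect
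\begin{equation}\label{eqadd}
\log Z_{G+uv}-\log Z_G=\log\cosh\beta+D(G,uv)\in[-\beta,\beta],\qquad D(G,uv)=\log\big(1+\theta\bck{\sigma_u\sigma_v}_G\big).
\end{equation}
Our main task is to express $\bck{\sigma_u\sigma_v}_G$ in terms of the neighbourhoods of $u$ and $v$.

\subsection{Sparse boundary conditions}
For a locally finite rooted tree $T$ and boundary values $y\in[0,1]^{\partial^\ell T}$ define $M_\ell(T,y)\in[0,1]$ recursively.
Let $M_0(T,y)$ be the value of $y$ at the root, and let
\begin{equation}\label{eqrec}
M_\ell(T,y)=\Phi\big(M_{\ell-1}(T_w,y):w\text{ a child of the root}\big)\qquad(\ell\geq1).
\end{equation}
We write $M_\ell(T,A)$ if $y$ is the indicator of a set $A$, and $M_\ell(T)$ if $y\equiv1$.
So $M_\ell(T,A)$ is the root magnetisation when the spins in $A$ are fixed to $+1$ and the other spins at depth $\ell$ are free (see Section~\ref{sec_griffiths}).
By~\eqref{eqrec},
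\begin{equation}\label{eqshift}
M_{\ell+1}(T,y)=M_\ell(T,y'),\qquad\text{where }y'_w=M_1(T_w,y)\text{ for }w\in\partial^\ell T.
\end{equation}
As $\Phi$ is increasing in each argument, it follows that $M_\ell(T)$ decreases to a limit $M(T)$ as $\ell\to\infty$.
Now let
\[
g_\ell(p)=\ex M_\ell(\TT,A_p),\qquad\text{where $A_p$ is a $p$-random subset of $\partial^\ell\TT$.}
\]
Fixing a small fraction of a distant boundary turns out to be as good as fixing all of it.

\begin{proposition}\label{prop_tree}
We have $\lim_{\ell\to\infty}(g_\ell(1)-g_\ell(p))=0$ for every $p\in(0,1]$, and also for $p=0$ if $B>0$.
Moreover, $\ex M(\TT)>\tanh B$.
\end{proposition}

\subsection{The two-point function}
Put $M_\ell(G,v)=M_\ell(\nabla^\ell(G,v))$ if this neighbourhood is a tree, and $M_\ell(G,v)=0$ otherwise.

\begin{proposition}\label{prop_two}
Let $\HH=\HH(n,m)$ and let $u,v\in[n]$ be uniform and independent of each other and of $\HH$. Then
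\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\ex\big|\bck{\sigma_u\sigma_v}_\HH-M_\ell(\HH,u)M_\ell(\HH,v)\big|=0.
\]
\end{proposition}

Fixing the boundaries of both neighbourhoods to $+1$ gives an upper bound on $\bck{\sigma_u\sigma_v}_\HH$.
For the lower bound at $B=0$ we replace the model outside the two neighbourhoods by bond percolation with parameter $\theta$.
Since $d\theta>1$, this percolation has a giant component, which ties together a positive fraction of both boundaries.
Proposition~\ref{prop_tree} shows that the two bounds meet.

\subsection{The central limit theorem}
Define
\[
\lambda=\ex\log\big(1+\theta M(\TT)M(\TT')\big),\qquad s(t)=\cB(\pi_t^\otimes)-\lambda^2.
\]

\begin{proposition}\label{prop_fix}
The weak limit $\pi_t^\otimes$ exists for all $t\in[0,1]$.
The function $s$ is continuous, $s(0)=0$ and $s(1)>0$.
\end{proposition}

As in~\cite{CKRZZ} we expose one edge at a time.
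Let $\HH=\HH(n,m)$, let $\fF_k$ be the $\sigma$-algebra generated by $e_1,\ldots,e_k$, and set
\[
X_k=\ex[\log Z_\HH\mid\fF_k]-\ex[\log Z_\HH\mid\fF_{k-1}],\qquad V_k=\ex[X_k^2\mid\fF_{k-1}].
\]

\begin{proposition}\label{prop_var}
We have $|X_k|\leq1$ for all $k$, and $\ex|V_{\lceil tm\rceil}-s(t)|\to0$ for each fixed $t\in(0,1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_clt}]
Since $s(0)=0$ we have $\Sigma^2=\int_0^1s(t)\,\dd t$.
Proposition~\ref{prop_var} shows that $s\geq0$ on $(0,1)$, so $\Sigma^2>0$ by Proposition~\ref{prop_fix}.
By dominated convergence,
\[
\ex\Big|\frac1m\sum_{k=1}^mV_k-\Sigma^2\Big|\leq\int_0^1\ex|V_{\lceil tm\rceil}-s(t)|\,\dd t\to0.
\]
The martingale central limit theorem (Fact~\ref{fact_mart}) now gives the assertion with $\HH$ in place of $\GG$.

To pass to $\GG$, remove the loops and repeated edges of $\HH$.
The number $R$ of removed edges satisfies $\ex R\leq m/n+m^2/n^2=O(1)$.
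Adding $R$ uniformly chosen non-edges produces, by symmetry, a copy of $\GG$.
Under this coupling \eqref{eqadd} yields $\ex|\log Z_\GG-\log Z_\HH|\leq2\beta\,\ex R=O(1)$, which is negligible on the scale $\sqrt m$.
\end{proof}

\subsection{Discussion}
The limit laws and the formula for $\Sigma^2$ are due to~\cite{CKRZZ}.
From that paper we also take the computation of the conditional variances through two graphs that share some of their edges, which was used earlier for random 2-SAT~\cite{2sat}.
That local increments lead to a central limit theorem is a familiar principle; see Penrose and Yukich~\cite{PY} and, for sparse random graphs, Cao~\cite{Cao} and Anastos, Erde, Kang and Pfenninger~\cite{AEKP}.
Our contribution to Theorem~\ref{thm_clt} is the direct route to Proposition~\ref{prop_two}.
It bypasses the pure state decomposition of~\cite{CKRZZ}, which we do not reprove.

The ingredients of this route have precedents.
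Dembo and Montanari~\cite[Section~4]{DM} combined concavity with a telescoping sum to compare free and plus boundary conditions for $B>0$; see also~\cite[Lemma~3.1]{DGH}.
Proposition~\ref{prop_tree} applies their idea to the \emph{density} of fixed boundary spins instead of the strength of a field, and this is what makes it work at $B=0$.
The concavity we need is a standard property of submodular functions~\cite{CCPV}.
Sparse random boundary fields on Galton--Watson trees were studied by Ayuso Ventura and Berger~\cite{AB}.
The comparison with percolation is a spin version of the classical comparison inequality for random-cluster measures~\cite[Chapter~3]{Grimmett}.
Blanca, Gheissari, Park and Zhang~\cite{BGPZ} use a giant component outside a ball to wire part of its boundary in their work on random-cluster dynamics.
Showing that the plus boundary bound is tight by matching expectations is a device found in~\cite{MMS,BD,CKRZZ}.

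The exceptional temperatures of~\cite{CKRZZ} stem from a continuity hypothesis of Basak and Dembo~\cite{BD}, who expected it to hold at all temperatures on Galton--Watson trees.
We do not use this hypothesis, but Remark~\ref{rem_cont} confirms it for Poisson offspring.
The expansion behind Theorem~\ref{thm_high} is van der Waerden's~\cite{vdW}.
The critical case $B=0$, $d\theta=1$ is covered neither here nor in~\cite{CKRZZ}; Prodromidis and Sly~\cite{PS} have settled it for the binomial random graph.

\section{Preliminaries}

Facts~\ref{fact_gks} and~\ref{fact_local}--\ref{fact_mart} below are textbook results, and they are all that we quote.

\subsection{Griffiths' inequalities}\label{sec_griffiths}
Let $G=(V,E)$ be a finite multigraph, and put $\sigma_e=\sigma_v\sigma_w$ for an edge $e=vw$.
Given \emph{weights} $x\in[0,1]^{V\cup E}$, let $\bck{\,\cdot\,}_x$ be the average under the probability measure on $\{\pm1\}^V$ proportional to
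\[
\prod_{a\in V\cup E}(1+x_a\sigma_a).
\]
The \emph{standard} weights, $\tanh B$ on vertices and $\theta$ on edges, give $\bck{\,\cdot\,}_G$.
An edge of weight $0$ is in effect deleted, an edge of weight $1$ forces its endpoints to agree, and a vertex of weight $1$ has spin $+1$.

Suppose that we cut a tree $T$ at depth $\ell$, and use weights $y$ on $\partial^\ell T$ and standard weights elsewhere.
Then the root spin $\sigma_\varrho$ has mean $M_\ell(T,y)$.
Indeed, by induction, summing out the subtree of a child $w$ leaves a factor proportional to $1+\theta\sigma_\varrho M_{\ell-1}(T_w,y)$, as in~\eqref{eqPhi}.

\begin{fact}[\cite{Griffiths,KS}]\label{fact_gks}
If $f$ and $g$ are products of spins, then $\bck f_x\geq0$ and $\bck{fg}_x\geq\bck f_x\bck g_x$.
\end{fact}

The usual statement has all $x_a<1$, and the general case follows by continuity.

\begin{lemma}\label{lem_round}
If $f$ is a product of spins, then $\bck f_x$ is non-decreasing and concave in each single weight $x_a$.
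Hence $\ex\bck f_{\hat x}\leq\bck f_x$ whenever $\hat x$ arises from $x$ by replacing some of the weights by independent $\{0,1\}$-valued variables with the same means.
\end{lemma}
\begin{proof}
Write $\bck{\,\cdot\,}'$ for the average with $x_a$ set to $0$. Then
\[
\bck f_x=\frac{\bck f'+x_a\bck{f\sigma_a}'}{1+x_a\bck{\sigma_a}'},\qquad
\frac{\partial\bck f_x}{\partial x_a}=\frac{\bck{f\sigma_a}'-\bck f'\bck{\sigma_a}'}{(1+x_a\bck{\sigma_a}')^2}.
\]
By Fact~\ref{fact_gks} the derivative is non-negative and non-increasing in $x_a$.
For the last assertion apply Jensen's inequality to one weight at a time.
\end{proof}

\subsection{Random graphs}
We use local convergence for graphs with coloured edges.

\begin{fact}[{cf.\ \cite[Chapters~2 and~3]{vdH}}]\label{fact_local}
Let $H$ be the union of independent multigraphs $\HH(n,m_j)$, $j=0,1,2$, where the $j$-th has colour $j$ and $2m_j/n\to d_j\geq0$.
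Fix $\ell,r\geq1$ and choose vertices $u_1,\ldots,u_r$ uniformly and independently.
Then the $\nabla^\ell(H,u_i)$ are vertex-disjoint trees w.h.p.
Up to isomorphism they converge jointly, in total variation, to the first $\ell$ generations of $r$ independent Galton--Watson trees in which every vertex has $\Po(d_j)$ children along edges of colour $j$, independently for $j=0,1,2$.
\end{fact}

The colours make no difference to the usual proof by breadth-first search.
After boundedly many steps, the numbers of unexposed edges of the three colours at the current vertex are independent $\mathrm{Bin}(m_j-O(1),(2+o(1))/n)$ variables, and each such edge leads to a new vertex with probability $1-O(1/n)$.

\begin{fact}[\cite{ER,JLR}]\label{fact_er}
Suppose that $2m/n\to c>0$.
\begin{enumerate}
\item[(i)] If $c>1$, the fraction of vertices in a largest component of $\GG(n,m)$ converges in probability to a constant $\zeta(c)>0$.
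\item[(ii)] For fixed $L$, the numbers of cycles of lengths $\ell=3,\ldots,L$ in $\GG(n,m)$ converge jointly in distribution to independent $\Po(c^\ell/(2\ell))$ variables.
\end{enumerate}
\end{fact}

Part~(i) holds for $\HH(n,m)$ as well.
Indeed, removing loops and repetitions costs $O(1)$ edges in expectation and leaves a graph that is uniform given its number of edges.

\subsection{A martingale central limit theorem}
We only need the case of bounded differences and a constant limiting variance.

\begin{fact}[{\cite[Corollary~3.1 and the remarks after it]{HH}}]\label{fact_mart}
For each $n$ let $(X_k,\fF_k)_{k\leq m}$ be a martingale difference sequence with $|X_k|\leq1$, where $m=m(n)\to\infty$.
If $m^{-1}\sum_k\ex[X_k^2\mid\fF_{k-1}]$ converges in probability to a constant $\Sigma^2$, then $m^{-1/2}\sum_kX_k\to\mathcal N(0,\Sigma^2)$ in distribution.
\end{fact}

\section{Proof of Theorem~\ref{thm_clt}}\label{sec_clt}

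\subsection{Proof of Proposition~\ref{prop_tree}}
We need two properties of the functions $g_\ell$.

\begin{lemma}\label{lem_g}
For $\ell\geq1$ the function $g_\ell$ is non-decreasing and concave on $[0,1]$, and $g_{\ell+1}(p)\geq g_\ell(g_1(p))$.
\end{lemma}
\begin{proof}
Fix a tree $T$ and let $S=\partial^\ell T$.
Call $f:2^S\to[0,\infty)$ \emph{good} if, for each $z\in S$, the increment $\Delta_zf(A)=f(A\cup\{z\})-f(A\setminus\{z\})$ is non-negative and non-increasing in $A$.
Sums of good functions are good.
If $f$ is good and $\xi:[0,\infty)\to[0,\infty)$ is smooth, increasing and concave, then $\xi\circ f$ is good as well, because
\[
\Delta_z(\xi\circ f)(A)=\int_0^{\Delta_zf(A)}\xi'\big(f(A\setminus\{z\})+r\big)\,\dd r.
\]
This applies to $\tanh$ and to $\xi(h)=\atanh(\theta\tanh h)$, whose derivative is $\theta/(1+(1-\theta^2)\sinh^2h)$.

For $j\geq1$ and a vertex $w$ at depth $\ell-j$ let $h_w(A)=\atanh M_j(T_w,A)$.
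If $j=1$, then $h_w(A)$ equals $B$ plus $\beta$ times the number of children of $w$ in $A$, which is good.
If $j>1$, then $h_w=B+\sum_{w'}\xi\circ h_{w'}$, summed over the children $w'$ of $w$.
By induction every $h_w$ is good, and hence so is $f=M_\ell(T,\cdot)$.
Therefore
\[
\frac{\dd}{\dd p}\ex f(A_p)=\sum_{z\in S}\ex\,\Delta_zf(A_p)
\]
is non-negative and non-increasing in $p$.
Averaging over $T=\TT$ proves the first assertion.

For the second, apply~\eqref{eqshift} to $\TT$, with $y$ the indicator of a $p$-random subset of $\partial^{\ell+1}\TT$.
Given the first $\ell$ generations, the values $y'_w$ are independent with mean $g_1(p)$.
Given $y'$, replace them by independent $\{0,1\}$-valued variables with means $y'_w$.
By Lemma~\ref{lem_round} this does not increase the expected root magnetisation, and the outcome is the indicator of a $g_1(p)$-random subset of $\partial^\ell\TT$.
\end{proof}

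\begin{proof}[Proof of Proposition~\ref{prop_tree}]
We have $g_1(p)=\ex\tanh(B+\beta\,\Po(dp))$.
If $B>0$, then $g_1(p)>p$ for $0\leq p<\tanh B$.
If $B=0$ and $d\theta>1$, then $g_1(p)\geq\theta(1-\mathrm e^{-dp})>p$ for all small $p>0$.
As $g_\ell$ is non-decreasing, it therefore suffices to treat values of $p$ with $q:=g_1(p)>p$.
For these Lemma~\ref{lem_g} gives
\begin{equation}\label{eqtele}
0\leq g_\ell(1)-g_\ell(p)\leq\frac{1-p}{q-p}\big(g_\ell(q)-g_\ell(p)\big)\leq\frac{1-p}{q-p}\big(g_{\ell+1}(p)-g_\ell(p)\big).
\end{equation}
The right-hand side telescopes and $0\leq g_\ell\leq1$.
Hence $\sum_\ell(g_\ell(1)-g_\ell(p))<\infty$, which proves the first claim.
By~\eqref{eqtele} the sequence $g_\ell(p)$ is also non-decreasing in $\ell$.
Choosing $p>0$, we obtain $\ex M(\TT)=\lim_\ell g_\ell(1)\geq g_1(p)>\tanh B$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_two}}
Fix $\ell\geq1$ and expose $T=\nabla^\ell(\HH,u)$ and $T'=\nabla^\ell(\HH,v)$.
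By Fact~\ref{fact_local} these are disjoint trees w.h.p., and they converge to the first $\ell$ generations of $\TT$ and $\TT'$.
All quantities to be compared lie in $[0,1]$, so we may assume that $T,T'$ are disjoint trees at a cost of $o(1)$.

Let $S=\partial^\ell T\cup\partial^\ell T'$, and let $W\supseteq S$ be the set of vertices at distance at least $\ell$ from both $u$ and $v$.
Call the edges outside $T\cup T'$ \emph{outer}.
Given $T,T'$, the endpoints of the outer edges are independent and uniform in $W$.

Raising the weights of the vertices in $S$ to $1$ separates $T$ and $T'$ from each other and from the rest of the graph.
Thus Lemma~\ref{lem_round} gives
\begin{equation}\label{equpper}
\bck{\sigma_u\sigma_v}_\HH\leq M_\ell(T)M_\ell(T'),
\end{equation}
and the right-hand side has expectation $g_\ell(1)^2+o(1)$.
We claim that
\begin{equation}\label{eqlower}
\ex\bck{\sigma_u\sigma_v}_\HH\geq g_\ell(p)^2-o(1),\qquad\text{where }p=\begin{cases}0&\text{if }B>0,\\ \zeta(d\theta)&\text{if }B=0.\end{cases}
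\end{equation}
Together, \eqref{equpper} and~\eqref{eqlower} bound the expectation in the proposition by $g_\ell(1)^2-g_\ell(p)^2+o(1)$.
Since $p$ does not depend on $\ell$, Proposition~\ref{prop_tree} then finishes the proof.

It remains to verify~\eqref{eqlower}.
If $B>0$, lower the weights of the outer edges and of the vertices in $S$ to $0$.
This yields $\bck{\sigma_u\sigma_v}_\HH\geq M_\ell(T,\emptyset)M_\ell(T',\emptyset)$, and the right-hand side has expectation $g_\ell(0)^2+o(1)$.

Now let $B=0$.
Declare each outer edge \emph{open} independently with probability $\theta$.
Give the open edges weight $1$ and the other outer edges weight $0$.
Let $K\subseteq W$ be a largest component of the open edges, with ties broken uniformly at random, and lower the weights of the open edges outside $K$ to $0$ as well.
By Lemma~\ref{lem_round} the resulting weights $\hat x$ satisfy
\[
\ex\bck{\sigma_u\sigma_v}_\HH\geq\ex\bck{\sigma_u\sigma_v}_{\hat x}.
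\]
Under $\hat x$ all spins in $K$ agree.
Both the measure and $\sigma_u\sigma_v$ are invariant under $\sigma\mapsto-\sigma$, so we may condition this common spin to be $+1$.
The only remaining interactions are then those within $T$ and within $T'$.
Consequently,
\[
\bck{\sigma_u\sigma_v}_{\hat x}=M_\ell(T,K\cap\partial^\ell T)\,M_\ell(T',K\cap\partial^\ell T').
\]

The sizes of $T,T'$ are bounded in probability.
Hence the open edges form a random multigraph on $W$ whose average degree tends to $d\theta>1$ in probability, and Fact~\ref{fact_er}(i) shows that $|K|/|W|\to p$ in probability.
By symmetry, given $T$, $T'$ and $|K|$, the set $K$ is a uniformly random subset of $W$ of that size.
So $K\cap S$ can be coupled to agree w.h.p.\ with a $p$-random subset of $S$.
It follows that $\ex\bck{\sigma_u\sigma_v}_{\hat x}=g_\ell(p)^2+o(1)$, which proves~\eqref{eqlower}.\qed

\subsection{Proof of Proposition~\ref{prop_fix}}\label{sec_fix}
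Let $\TT_t$ be the coloured Galton--Watson tree of Fact~\ref{fact_local} with $d_0=dt$ and $d_1=d_2=d(1-t)$.
For $h=1,2$ let $\TT_t[h]$ be the component of the root in the edges of colours $0$ and $h$.
Each $\TT_t[h]$ is distributed as $\TT$.
By~\eqref{eqrec} and induction on $\ell$,
\begin{equation}\label{eqlaw}
\pi_t^{(\ell)}\quad\text{is the law of}\quad\big(M_\ell(\TT_t[1]),M_\ell(\TT_t[2])\big).
\end{equation}
Hence $\pi_t^{(\ell)}$ converges weakly to the law $\pi_t^\otimes$ of $(M(\TT_t[1]),M(\TT_t[2]))$.

In each coordinate the $L^1$ error is $\ex[M_\ell(\TT)-M(\TT)]$, whatever the value of $t$.
The function averaged in $\cB$ is Lipschitz, so $\cB(\pi_t^{(\ell)})\to\cB(\pi_t^\otimes)$ uniformly in $t$.
Furthermore, $\cB(\pi_t^{(\ell)})$ is continuous in $t$, because the law of the first $\ell$ generations of $\TT_t$ is continuous in total variation.
Thus $s$ is continuous.

The trees $\TT_t[1],\TT_t[2]$ are independent for $t=0$ and equal for $t=1$.
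Therefore
\[
s(0)=0,\qquad s(1)=\Var\log\big(1+\theta M(\TT)M(\TT')\big).
\]
With probability $\mathrm e^{-d}$ the root of $\TT$ has no children, and then $M(\TT)=\tanh B$.
By Proposition~\ref{prop_tree} we also have $M(\TT)>\tanh B$ with positive probability.
So $M(\TT)M(\TT')$ is not almost surely constant, and $s(1)>0$.\qed

\subsection{Proof of Proposition~\ref{prop_var}}
Let $\HH_1=\HH-e_k$, and obtain $\HH_2$ from $\HH_1$ by resampling $e_{k+1},\ldots,e_m$ independently.
Since $\log Z_{\HH_1}$ has the same conditional expectation given $\fF_k$ as given $\fF_{k-1}$, \eqref{eqadd} shows that
\[
X_k=\ex[D(\HH_1,e_k)\mid\fF_k]-\ex[D(\HH_1,e_k)\mid\fF_{k-1}].
\]
Fact~\ref{fact_gks} gives $0\leq D\leq\log2$, whence $|X_k|\leq1$.
Given $\fF_k$, the variables $D(\HH_1,e_k)$ and $D(\HH_2,e_k)$ are independent and identically distributed.
Moreover, $e_k$ is independent of all the edges of $\HH_1,\HH_2$.
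Therefore
\begin{equation}\label{eqV}
V_k=\ex[Q\mid\fF_{k-1}]-\ex[L\mid\fF_{k-1}]^2,
\end{equation}
where
\[
Q=\frac1{n^2}\sum_{u,v\in[n]}D(\HH_1,uv)D(\HH_2,uv),\qquad L=\frac1{n^2}\sum_{u,v\in[n]}D(\HH_1,uv).
\]
Now let $k=\lceil tm\rceil$.
Conditional expectation is a contraction in $L^1$, so by~\eqref{eqV} it suffices to show that $Q\to\cB(\pi_t^\otimes)$ and $L\to\lambda$ in $L^1$.

Define $Q_\ell$ and $L_\ell$ like $Q$ and $L$, but with $M_\ell(\HH_h,u)M_\ell(\HH_h,v)$ in place of $\bck{\sigma_u\sigma_v}_{\HH_h}$.
Each $\HH_h$ is distributed as $\HH(n,m-1)$, and $z\mapsto\log(1+\theta z)$ is bounded and Lipschitz on $[0,1]$.
Hence Proposition~\ref{prop_two} yields
\begin{equation}\label{eqQL}
\lim_{\ell\to\infty}\limsup_{n\to\infty}\ex\big[|Q-Q_\ell|+|L-L_\ell|\big]=0.
\end{equation}
Give colour $0$ to $e_1,\ldots,e_{k-1}$ and colour $h$ to the other edges of $\HH_h$.
The $(u,v)$-summand of $Q_\ell$ is a bounded function of the coloured depth-$\ell$ neighbourhoods of $u$ and $v$.
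Fact~\ref{fact_local} with $r=2$ and $r=4$, combined with~\eqref{eqlaw}, therefore gives
\[
\ex Q_\ell\to\cB(\pi_t^{(\ell)}),\qquad\ex[Q_\ell^2]\to\cB(\pi_t^{(\ell)})^2.
\]
Thus $Q_\ell\to\cB(\pi_t^{(\ell)})$ in $L^2$.
In the same way $L_\ell\to\ex\log(1+\theta M_\ell(\TT)M_\ell(\TT'))$ in $L^2$.
As $\ell\to\infty$ these two constants tend to $\cB(\pi_t^\otimes)$ and $\lambda$, so~\eqref{eqQL} completes the proof.\qed

\begin{remark}\label{rem_cont}
Although we do not need this, the exceptional set of \cite[Theorem~1.3]{CKRZZ} is empty.
That set consists of the discontinuities of
\[
\beta\mapsto\frac12\,\ex\frac{M(\TT)M(\TT')+\theta}{1+\theta M(\TT)M(\TT')}\qquad(B=0,\ \beta>0).
\]
Since $M(T)$ is non-decreasing in $\beta$ for each $T$, it is enough to show that $a(\beta)=\ex M(\TT)$ is continuous.
Each $g_\ell(p)$ is continuous in $\beta$, so $a=\inf_\ell g_\ell(1)$ is upper semicontinuous.
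If $d\theta>1$, choose $p$ with $g_1(p)>p$.
This inequality persists near $\beta$, and there $a=\sup_\ell g_\ell(p)$ by~\eqref{eqtele}, so $a$ is also lower semicontinuous at $\beta$.
If $d\theta\leq1$, lower semicontinuity is trivial because $a(\beta)=0$.
Indeed, subadditivity of $\tanh$ gives $M(\TT)\leq\theta\sum_wM(\TT_w)$, summed over the children of the root, with strict inequality if two summands are positive.
So $a>0$ would imply $a<d\theta a\leq a$.
\end{remark}

\section{Proof of Theorem~\ref{thm_high}}\label{sec_high}

Let $B=0$ and $d\theta<1$.
Call a set $F$ of edges \emph{even} if every vertex lies in an even number of its edges.
Expanding $\prod_{e}(1+\theta\sigma_e)$ and summing over $\sigma$, we find
\[
\Lambda:=\log Z_\GG-n\log2-m\log\cosh\beta=\log\sum_{F\subseteq E(\GG)\text{ even}}\theta^{|F|}.
\]
Let $C_\ell$ be the number of cycles of length $\ell$ in $\GG$, and fix $L\geq3$.
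We claim that w.h.p.
\begin{equation}\label{eqsandwich}
\sum_{\ell=3}^LC_\ell\log(1+\theta^\ell)\leq\Lambda\leq\sum_{\ell\geq3}C_\ell\log(1+\theta^\ell).
\end{equation}
Every even set is a union of edge-disjoint cycles.
Hence $\sum_F\theta^{|F|}\leq\prod_C(1+\theta^{|C|})$, where $C$ ranges over all cycles, and this is the upper bound.

For the lower bound, note that any $j$ given edges are present with probability at most $(m/\binom n2)^j$.
Two distinct intersecting cycles of length at most $L$ form a graph on at most $2L$ vertices with more edges than vertices.
The expected number of such subgraphs is $O(1/n)$.
So w.h.p.\ the cycles of length at most $L$ are disjoint.
In that case different collections of them have different unions, all of which are even, and the lower bound follows.

Choose $c\in(d\theta,1)$. For large $n$,
\[
\ex\sum_{\ell>L}C_\ell\log(1+\theta^\ell)\leq\sum_{\ell>L}\frac{n^\ell}{2\ell}\bigg(\frac{m}{\binom n2}\bigg)^{\ell}\theta^\ell\leq\frac{c^{L}}{1-c}.
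\]
The same bound holds for $\ex\sum_{\ell>L}Y_\ell\log(1+\theta^\ell)$; in particular, the series in the theorem converges almost surely.
By Fact~\ref{fact_er}(ii), the left-hand side of~\eqref{eqsandwich} converges in distribution to $\sum_{\ell=3}^LY_\ell\log(1+\theta^\ell)$.
By Markov's inequality, each of the two tails exceeds a given $\varepsilon>0$ with probability at most $c^L/((1-c)\varepsilon)$.
Letting first $n\to\infty$ and then $L\to\infty$ proves the theorem.\qed

\begin{thebibliography}{99}

\bibitem{AEKP} M.~Anastos, J.~Erde, M.~Kang, V.~Pfenninger: A short proof of a central limit theorem for the order of the giant component and $k$-core. arXiv:2506.11651 (2025).

\bibitem{AB} I.~Ayuso Ventura, Q.~Berger: Ising model on a Galton--Watson tree with a sparse random external field. arXiv:2310.09169 (2023).

\bibitem{BD} A.~Basak, A.~Dembo: Ferromagnetic Ising measures on large locally tree-like graphs. Ann.\ Probab.\ \textbf{45} (2017) 780--823.

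\bibitem{BGPZ} A.~Blanca, R.~Gheissari, H.~Park, X.~Zhang: Uniqueness and mixing in the low-temperature random-cluster model on trees and random graphs. arXiv:2604.20693 (2026).

\bibitem{CCPV} G.~Calinescu, C.~Chekuri, M.~P\'al, J.~Vondr\'ak: Maximizing a monotone submodular function subject to a matroid constraint. SIAM J.\ Comput.\ \textbf{40} (2011) 1740--1766.

\bibitem{Cao} S.~Cao: Central limit theorems for combinatorial optimization problems on sparse Erd\H os--R\'enyi graphs. Ann.\ Appl.\ Probab.\ \textbf{31} (2021); arXiv:1905.08366.

\bibitem{2sat} A.~Chatterjee, A.~Coja-Oghlan, N.~M\"uller, C.~Riddlesden, M.~Rolvien, P.~Zakharov, H.~Zhu: The number of random 2-SAT solutions is asymptotically log-normal. Proc.\ RANDOM (2024).

\bibitem{CKRZZ} A.~Coja-Oghlan, D.~Kaaser, M.~Rolvien, P.~Zakharov, K.~Zampetakis: Fluctuations of the Ising free energy on Erd\H os--R\'enyi graphs. arXiv:2601.08590 (2026).

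\bibitem{DM} A.~Dembo, A.~Montanari: Ising models on locally tree-like graphs. Ann.\ Appl.\ Probab.\ \textbf{20} (2010) 565--592.

\bibitem{DGH} S.~Dommers, C.~Giardin\`a, R.~van der Hofstad: Ising models on power-law random graphs. J.\ Stat.\ Phys.\ \textbf{141} (2010) 638--660.

\bibitem{ER} P.~Erd\H os, A.~R\'enyi: On the evolution of random graphs. Publ.\ Math.\ Inst.\ Hungar.\ Acad.\ Sci.\ \textbf{5} (1960) 17--61.

\bibitem{Griffiths} R.~Griffiths: Correlations in Ising ferromagnets I, II. J.\ Math.\ Phys.\ \textbf{8} (1967) 478--489.

\bibitem{Grimmett} G.~Grimmett: The random-cluster model. Springer (2006).

\bibitem{HH} P.~Hall, C.~Heyde: Martingale limit theory and its application. Academic Press (1980).

\bibitem{vdH} R.~van der Hofstad: Random graphs and complex networks, Volume~2. Cambridge University Press (2024).

\bibitem{JLR} S.~Janson, T.~\L uczak, A.~Ruci\'nski: Random graphs. Wiley (2000).

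\bibitem{KS} D.~Kelly, S.~Sherman: General Griffiths' inequalities on correlations in Ising ferromagnets. J.\ Math.\ Phys.\ \textbf{9} (1968) 466--484.

\bibitem{MMS} A.~Montanari, E.~Mossel, A.~Sly: The weak limit of Ising models on locally tree-like graphs. Probab.\ Theory Related Fields \textbf{152} (2012) 31--51.

\bibitem{PY} M.~Penrose, J.~Yukich: Central limit theorems for some graphs in computational geometry. Ann.\ Appl.\ Probab.\ \textbf{11} (2001) 1005--1041.

\bibitem{PS} K.-I.~Prodromidis, A.~Sly: Distribution of the magnetization of the critical Ising model on sparse random graphs. arXiv:2603.28702 (2026).

\bibitem{vdW} B.~L.~van der Waerden: Die lange Reichweite der regelm\"a\ss igen Atomanordnung in Mischkristallen. Z.\ Phys.\ \textbf{118} (1941) 473--488.

\end{thebibliography}

\end{document}
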